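\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title[Navier-Stokes on surfaces with arbitrary metrics]{Global well-posedness for 2D Navier-Stokes on surfaces with arbitrary metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Navier-Stokes equations are globally well-posed in $L^2$ on every oriented surface of finite genus, with no assumption of compactness, completeness or non-collapsing. For the Hodge Laplacian the metric may be merely measurable. For the Bochner Laplacian it may be any smooth metric, and for the deformation Laplacian we assume only an upper curvature bound.

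In genus zero, for the first two operators, the flow is Lipschitz with a constant depending on the Reynolds number alone, uniformly in time and in the metric. This uniformity fails on tori, and it fails on spheres for the deformation Laplacian.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a connected oriented surface without boundary, possibly noncompact or incomplete. An incompressible fluid of viscosity $\nu>0$ on $M$ obeys
\begin{equation}\label{NS}
\partial_tU+\nabla_UU-\nu\Delta_MU=-\grad p,\qquad \Div U=0,\qquad U(0)=U_0 .
\end{equation}
Write $k_g$ for the Gauss curvature. On divergence-free fields, the usual candidates for $\Delta_M$ are
\begin{itemize}
\item the Hodge Laplacian $\Delta_H=-(d\delta+\delta d)$,
\item the Bochner Laplacian $\Delta_B=\Delta_H+k_g$, and
\item the deformation Laplacian $\Delta_D=2\Div\Def=\Delta_H+2k_g$.
\end{itemize}

The global theory of \eqref{NS} goes back to Ladyzhenskaya \cite{La} and Lions-Prodi \cite{LP} in the plane, and to Il'in \cite{Il} and Taylor \cite{Ta} on closed surfaces. Bulut and Huynh \cite{BH} adapted the trapping method of Mattingly and Sinai \cite{MS} to prove global regularity for smooth data on closed smooth surfaces, for all three operators. For $\Delta_D$, Simonett and Wilke \cite{SW} treated $L^2$ data and proved convergence to a Killing field. See \cite{SSW,BLW} for compact surfaces with boundary, and \cite{BNS} for stationary problems on manifolds of finite smoothness.

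Among noncompact surfaces, the energy theory has been developed on the hyperbolic plane \cite{CC2} and on simply connected surfaces of pinched negative curvature and bounded geometry \cite{Pi}. There one has to exclude the harmonic gradient flows which cause the non-uniqueness found in \cite{CC1,KM}.

These works use the metric through Sobolev or eigenfunction estimates, above all Ladyzhenskaya's $L^4$ inequality. Such estimates degenerate along thin necks and cusps. For $\Delta_H$ they fail already on a polyhedron: near a vertex of angle at least $4\pi$, a field with bounded vorticity need not lie in $L^4$. We show that they are not needed.

For $\Delta_H$, the equation involves only the conformal structure and the area measure. We call $(M,\mu)$ a \emph{rough surface} if $M$ is a Riemann surface and $\mu$ is a Radon measure of full support for which $d$ is closable. This means that if $f_k\in C_c^\infty(M)$, $f_k\to0$ in $L^2(\mu)$, and $df_k$ converges in $L^2$, then $df_k\to0$.

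By the Poincar\'e inequality on discs, closability holds whenever $\mu$ has an a.e.\ positive density. Polyhedra are therefore rough surfaces. So is every surface with a measurable metric that is locally bounded above and below, by the existence of isothermal coordinates \cite{AB}. The singular area measures of Liouville quantum gravity also qualify \cite{GRV}.

Let $H$ be the $L^2$ closure of the smooth compactly supported divergence-free fields. The solution classes are specified in Section \ref{sec:notation}.

\begin{thm}\label{main}
Let $M$ have finite genus, and assume one of the following:
\begin{itemize}
\item[(H)] $\Delta_M=\Delta_H$, and $M$ is any rough surface;
\item[(B)] $\Delta_M=\Delta_B$, and $g$ is any smooth metric;
\item[(D)] $\Delta_M=\Delta_D$, and $g$ is smooth with $k_g$ bounded above.
\end{itemize}
Then for every $U_0\in H$, \eqref{NS} has a unique global solution. It is real analytic as a map $(0,\infty)\to H$, and it is smooth in $(t,x)$ for $t>0$ wherever the metric is smooth. Two solutions with $\|U_0\|_2,\|\tilde U_0\|_2\le E\nu$ satisfy
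\begin{equation}\label{lip}
\|U(t)-\tilde U(t)\|_2\le C^{1+\sigma\nu t}\,\|U_0-\tilde U_0\|_2\qquad(t\geq0),
\end{equation}
where $C$ and $\sigma$ depend only on $E$ and the surface.
\end{thm}

Closed smooth surfaces, the setting of \cite{BH}, fall under all three cases. It is natural to ask next whether \eqref{lip} holds with constants that do not depend on the surface at all.

\begin{thm}\label{uniform}
{\rm(i)} Let $M$ have genus zero. Then $C$ in \eqref{lip} depends only on $E$. One can take $\sigma=0$ in cases {\rm(H)} and {\rm(B)}, and $\sigma=\sup k_g^+$ in case {\rm(D)}.

{\rm(ii)} Let $\nu=1$. There are closed smooth surfaces $M_k$, carrying smooth solutions $U_k,\tilde U_k$ of $L^2$ norm at most $2$, such that
\[
\|U_k(0)-\tilde U_k(0)\|_2\to0,\qquad \|U_k(1)-\tilde U_k(1)\|_2\ge\tfrac12 .
\]
The $M_k$ can be flat tori, on which the three operators agree. For $\Delta_D$ they can also be spheres of positive curvature.
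\end{thm}

Thus for $\Delta_H$ and $\Delta_B$ a single Lipschitz constant serves for all times, all metrics on $S^2$ and all plane domains. We do not treat infinite genus, nor $\Delta_D$ without an upper curvature bound.

The main work is in case (H). The nonlinearity is a Jacobian, which Wente's inequality \cite{We} controls independently of the metric (see Topping \cite{To}). This is enough for data of finite enstrophy. For $L^2$ data it loses a logarithm, since every time scale near $t=0$ contributes, and we know nothing about the eigenfunctions that would let us sum the contributions.

Instead we use that the Jacobian form lies in a Schatten class, a fact that goes back to Janson and Wolff \cite{JW} (see \cite{FSZ} for endpoint results). This gives a gain along \emph{any} orthogonal family of vectors. Across time scales the solution is then a path with almost orthogonal increments, up to an error of finite $6/5$-variation. We sum over scales with Young's inequality \cite{Yo}. One iterated sum is beyond its reach, as in the theory of rough paths \cite{Ly}, and we bound it by triangular truncation.

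Cases (B) and (D) rest on a version of Ladyzhenskaya's inequality for the wedge product of two fields, which has an absolute constant.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} reduces case (H) to a stability estimate, which is proved in Sections \ref{sec:stab} and \ref{sec:var}. Section \ref{sec:BD} treats cases (B) and (D), and Section \ref{sec:ex} gives the counterexamples. The Schatten bound is proved in Appendix \ref{app}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Geometric notation}\label{sec:notation}
We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, and $S^p$ for the Schatten classes. Replacing $U$ by $\nu^{-1}U(t/\nu)$, we assume $\nu=1$.

We identify $U$ with its flux form $u=\iota_U\vol$. Then $\Div U=0$ means $du=0$, and $\|U\|=\|u\|$ depends only on the conformal structure. Let $\cC$ be the space of smooth closed $1$-forms with compact support, so that $H$ is its closure. With $\omega=\star dU^\flat$ we have $(\nabla_UU)^\flat=\omega u+d|U|^2/2$. Hence, after eliminating the pressure, \eqref{NS} reads
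\begin{equation}\label{weak}
\ip{\partial_tu}{v}+\fa(u,v)+\int_M\omega\,u\wedge v=0\qquad(v\in\cC),
\end{equation}
where $\fa$ is the bilinear form of $-\Delta_M$.

In case (H), let $\mathcal D$ be the completion of $C_c^\infty(M)$ under $\|f\|_{L^2(\mu)}^2+\|df\|^2$. Then $d:\mathcal D\subset L^2(\mu)\to H$ is closed. Let $\delta$ be its adjoint. The operator $A=d\delta$ is self-adjoint and nonnegative on $H$, and $\omega=\delta u$, $\fa(u,v)=\ip{Au}{v}$. A \emph{solution} is a function
\[
u\in C([0,\infty);H)\cap H^1_{\rm loc}((0,\infty);H)\cap L^2_{\rm loc}((0,\infty);D(A))
\]
satisfying \eqref{weak} for a.e.\ $t$.

In cases (B) and (D), $\fa(U,U)$ is $\|\nabla U\|^2$ and $2\|\Def U\|^2=\|\nabla U\|^2-\int k_g|U|^2$, respectively. Let $V\subset H$ be the completion of $\cC$ under $\|U\|_V^2=\|U\|^2+\fa(U,U)$. A \emph{solution} is a weakly continuous function
\[
u\in L^\infty_{\rm loc}([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)
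\]
satisfying \eqref{weak} in the sense of distributions in $t$.

On a plane domain, these definitions encode the free-slip condition $U\cdot n=\omega=0$ in case (H), and the no-slip condition otherwise. Until the end of Section \ref{sec:var} we are in case (H).

\subsection{The Hodge equation}
A Riemann surface of finite genus is an open subset of a closed Riemann surface $\Sigma$ of the same genus \cite{Bo}. Fix a smooth conformal metric on $\Sigma$, the round one in genus zero, and let $\bar f$ denote the mean of $f$ for this metric. The space of closed $L^2$ $1$-forms on $\Sigma$ splits as $Z=Z_0\oplus\mathcal H$, where $Z_0=dH^1(\Sigma)$ and $\mathcal H$ is the finite-dimensional space of harmonic forms. Extension by zero gives $H\subset Z$.

\begin{lem}[Trilinear estimate]\label{tri}
For smooth $f$, the bilinear form $(a,c)\mapsto\int_\Sigma f\,a\wedge c$ on $Z$ is given by an operator of $S^3$ norm at most $C_\Sigma\|f\|_{H^1(\Sigma)}$.
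\end{lem}

This is proved in Appendix \ref{app}. By density, the form is then defined for all $f\in H^1(\Sigma)$.

\begin{lem}\label{abs}
There are an alternating trilinear form $T(a,b,c)=\ip{K_ab}{c}$ on $H$, a vector $\beta\in H$, and a skew-adjoint operator $J$ of finite rank with range in $\ker A$, such that
\begin{equation}\label{S3}
\|K_a\|_{S^3}\le\kappa\|a\|
\end{equation}
for some constant $\kappa$, and \eqref{weak} is equivalent to
\begin{equation}\label{eq}
u'+Au+K_uAu=R(u),\qquad R(u)=\ip u\beta Ju .
\end{equation}
In genus zero, $\kappa$ is an absolute constant and $J=0$.
\end{lem}

\begin{proof}
We first claim that $|\bar f|\lesssim\|f\|_{\mathcal D}$ on $C_c^\infty(M)$. Otherwise there are $f_k$ with $\bar f_k=1$ and $\|f_k\|_{\mathcal D}\to0$, so $f_k\to1$ in $H^1(\Sigma)$. For nonconstant $\chi\in C_c^\infty(M)$, the sequence $\chi f_k$ then violates closability.

Thus $\mathcal D$ embeds in $H^1(\Sigma)$, and this gives the meaning of $\omega$ in \eqref{weak}. By the Riesz theorem, $\bar f=\ip f\zeta_{L^2(\mu)}+\ip{df}{d\zeta}$ for some $\zeta\in\mathcal D$. Put $\beta=d\zeta$. For $b\in Z_0$, let $f_b$ be the primitive of $b$ with mean $\ip b\beta$. For $u\in D(A)$ we have $\bar\omega=\ip u\beta+\ip{Au}\beta$, that is,
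\[
\omega=f_{Au}+\ip u\beta .
\]

Stokes' theorem gives $\int f_b\,a\wedge c=-\int f_c\,a\wedge b$ for $b,c\in Z_0$ and $a\in Z$. So there is a unique alternating form $T$ on $Z$ which vanishes on $\mathcal H^3$ and satisfies $T(a,b,c)=\int f_b\,a\wedge c$ for $b\in Z_0$.

For $a\in Z_0$, \eqref{S3} follows from Lemma \ref{tri}. For $a\in\mathcal H$, the restriction of $K_a$ to $Z_0$ factors through the embedding $H^1(\Sigma)\subset L^2(\Sigma)$. This embedding has singular values $O(k^{-1/2})$, so \eqref{S3} holds again. Restricting $T$ to $H$ preserves \eqref{S3}.

Define $\ip{Ju}v=-\int u\wedge v$. This vanishes if $u$ or $v$ is exact on $\Sigma$, which gives the properties of $J$. Equation \eqref{eq} now follows from the formula for $\omega$. In genus zero $Z=Z_0$, so $J=0$, and $T$ is the restriction of a fixed form on the Riemann sphere.
\end{proof}

\subsection{Truncation and a priori estimates}
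Pairing \eqref{eq} with $u$ and with $Au$ gives
\begin{equation}\label{ident}
(\|u\|^2)'=-2\|A^{1/2}u\|^2,\qquad(\|A^{1/2}u\|^2)'=-2\|Au\|^2 .
\end{equation}
So $\|A^{1/2}u\|^2$ is nonincreasing and integrable. If $\|u(0)\|\le E$, it follows that
\begin{equation}\label{apriori}
\|u(t)\|\le E,\qquad\lim_{t\to0}t\|A^{1/2}u\|^2=0,\qquad\int_0^\infty\big(\|A^{1/2}u\|^2+t\|Au\|^2\big)\,dt\le E^2 .
\end{equation}
Let $\rho=2E\|\beta\|\|J\|$, a Lipschitz constant for $R$ on the ball of radius $E$. The central estimate is the following.

\begin{thm}\label{stab}
If $u,\tilde u$ are solutions with initial norms at most $E$, then
\[
\|u(t)-\tilde u(t)\|\le C(\kappa,E)\,\|u(0)-\tilde u(0)\|\qquad\text{whenever }\rho t\le1 .
\]
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}{\rm(i)} in case {\rm(H)}]
Iterating Theorem \ref{stab} gives uniqueness and \eqref{lip} with $\sigma=\rho$. In genus zero, $\rho=0$ and $\kappa$ is absolute.

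\emph{Existence.} Suppose first that $u_0\in D(A^{1/2})$, and replace $A$ by $A_k=\min(A,k)$ in \eqref{eq}. The resulting ODE in $H$ satisfies \eqref{ident} with $A_k$, so it has a global solution $u_k$. Moreover $u_k'$ and $A_ku_k$ are bounded in $L^2(0,\tau;H)$ for each $\tau$.

Along a subsequence, $u_k(t)\rightharpoonup u(t)$ for every $t$, and $A_ku_k\rightharpoonup Au$ in $L^2(0,\tau;H)$. Since $K_c$ and $J$ are compact, $T(u_k,A_ku_k,c)=\ip{K_cu_k}{A_ku_k}$ and $R(u_k)$ pass to the limit. Thus $u$ is a solution.

For general $u_0$, the solutions with data $1_{[0,k]}(A)u_0$ are Cauchy in $C([0,\tau];H)$ by \eqref{lip}. By \eqref{apriori}, their limit is a solution.

\emph{Regularity.} We use Angenent's parameter trick \cite{An}. Fix $t_0>0$, and set
\[
\mathbb E=H^1(0,1;H)\cap L^2(0,1;D(A)),\qquad\mathbb F=L^2(0,1;H)\times D(A^{1/2}).
\]
The polynomial map
\[
(\lambda,v)\mapsto\big(v'+\lambda(Av+K_vAv-R(v)),\ v(0)-u(t_0)\big)
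\]
from $(0,\infty)\times\mathbb E$ to $\mathbb F$ vanishes on the continuous curve $v_\lambda=u(t_0+\lambda\,\cdot)$. Its derivative in $v$ has first component
\[
w'+\lambda Aw+\lambda\big(K_vAw+K_wAv-R'(v)w\big).
\]
Pair this with $w+Aw$, and use $T(v,Aw,Aw)=0$ and $\|Av\|\in L^2(0,1)$. Gronwall's inequality bounds $w$ in $\mathbb E$ by the data. The bound is uniform when the last bracket is multiplied by a number in $[0,1]$, so the derivative is invertible by the method of continuity.

The implicit function theorem now shows that $\lambda\mapsto v_\lambda$ is analytic. Hence $u:(0,\infty)\to H$ is analytic. So is $Au=(1+K_u)^{-1}(R(u)-u')$, since $K_u$ is skew-adjoint. In particular, all time derivatives of $\omega$ lie in $H^1(\Sigma)$.

Where $g$ is smooth, we have $\Delta\omega=\partial_t\omega+U\cdot\nabla\omega$, and $U$ has divergence $0$ and curl $\omega$. Interior elliptic regularity, applied to these equations and their time derivatives, gives smoothness.
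\end{proof}

\section{Stability across time scales}\label{sec:stab}

Let $u,\tilde u$ be as in Theorem \ref{stab}. Their difference $w=u-\tilde u$ satisfies
\begin{equation}\label{diff}
w'+Aw=-K_uAw-K_wA\tilde u+R(u)-R(\tilde u).
\end{equation}
For $\eta\in(0,1]$, put $\Lambda=1+\eta$, $t_n=\Lambda^n$ and $I_n=[t_n,t_{n+1}]$. A \emph{block} is a finite interval of integers $n$ with $\rho t_n\le1$. For $v\in\{u,\tilde u,w\}$, let $v_n=v(t_n)$ and
\[
F_n(v)=\int_{I_n}(v'+Av),\qquad e_n(v)^2=\int_{I_n}\big(\|A^{1/2}v\|^2+t\|Av\|^2+t\|v'\|^2\big).
\]
By Cauchy-Schwarz,
\begin{equation}\label{local}
\sup_{I_n}\|v-v_n\|\le\int_{I_n}\|v'\|\le\sqrt\eta\,e_n(v),\qquad\int_{I_n}\|Av\|\le\sqrt\eta\,e_n(v).
\end{equation}
Given a block $B$, write
\[
[s,\tau]=\bigcup_{n\in B}I_n,\qquad W=\sup_{[s,\tau]}\|w\|,\qquad Y^2=\sum_{n\in B}e_n(w)^2 .
\]
Call $B$ \emph{good} if
\[
\Big|\sum_{n\in B,\ n\le m}\ip{F_n(w)}{w_n}\Big|\le\eta\,(W^2+Y^2)\qquad\text{for all }m\in B .
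\]
Theorem \ref{stab} reduces to the next lemma, which is proved in Section \ref{sec:var}.

\begin{lem}\label{key}
Every block can be partitioned into at most $N(\kappa,E,\eta)$ blocks, each of which is good or is a single index.
\end{lem}

\begin{proof}[Proof of Theorem \ref{stab}]
Here $C_1\geq1$ depends on $\kappa$ and $E$, but not on $\eta$. Put $\Psi=\|w\|^2+t\|A^{1/2}w\|^2$. Pairing \eqref{diff} with $tAw$ and with $w$ gives
\begin{align}
(t\|A^{1/2}w\|^2)'+t\|Aw\|^2&\le\|A^{1/2}w\|^2+\kappa^2t\|A\tilde u\|^2\|w\|^2,\label{d1}\\
(\|w\|^2)'+2\|A^{1/2}w\|^2&\le t\|Aw\|^2+(\kappa^2E^2/t+2\rho)\|w\|^2 .\notag
\end{align}
Adding these and using \eqref{apriori}, we see that $\Psi$ grows by at most a factor $C_1$ across a single $I_n$.

Now take a good block, and let $G=W^2+\int_s^\tau\|A^{1/2}w\|^2$. Integrate \eqref{d1}, and estimate $w'$ from \eqref{diff}. Since $\rho\tau\le2$, we obtain
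\begin{equation}\label{YG}
Y^2+\sup_{[s,\tau]}\Psi\le C_1(\Psi(s)+G).
\end{equation}
By \eqref{local}, $\int_{I_n}\ip{w'+Aw}w\le\ip{F_n(w)}{w_n}+2\eta e_n(w)^2$. So for $m\in B$,
\[
\tfrac12\|w_{m+1}\|^2+\int_s^{t_{m+1}}\|A^{1/2}w\|^2\le\tfrac12\Psi(s)+3\eta(W^2+Y^2).
\]
Also $W^2\le2\max\|w_n\|^2+2\eta Y^2$. Therefore
\[
G\le3\Psi(s)+17\eta(W^2+Y^2)\le3\Psi(s)+17\eta C_1(\Psi(s)+G).
\]
Choose $\eta=1/(34C_1)$. Then $G\le7\Psi(s)$, and \eqref{YG} gives $\sup_{[s,\tau]}\Psi\le8C_1\Psi(s)$.

By Lemma \ref{key}, $\Psi(t)\le(8C_1)^N\Psi(t_n)$ whenever $t_n\le t$ and $\rho t\le1$. Finally, $\Psi(t_n)\to\|w(0)\|^2$ as $n\to-\infty$, by \eqref{apriori}.
\end{proof}

\section{Variation estimates}\label{sec:var}

In this section $C$ depends only on $\kappa,E,\eta$, and $q=6/5$, so that $\frac1q=\frac12+\frac13$. Sequences are indexed by a block. For a sub-block $B'$ we write $x_{B'}=\sum_{n\in B'}x_n$. Set
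\[
[x]_p=\sup\Big(\sum_k\|x_{B_k}\|^p\Big)^{1/p},\qquad\dot a_n=a_{n+1}-a_n,\qquad\|a\|_{V^p}=\max\|a_n\|+[\dot a]_p,
\]
where the supremum is over partitions into sub-blocks $B_k$. We use three classical facts.

First, Young's inequality \cite{Yo} says that for a bounded bilinear product and $\frac1p+\frac1r>1$,
\begin{equation}\label{young}
\Big\|\sum_{n\in B}(a_n-a_{\min B})x_n\Big\|\le C[\dot a]_r[x]_p,\qquad[a_nx_n]_p\le C\|a\|_{V^r}[x]_p .
\end{equation}
The second bound follows by applying the first on each sub-block.

Second, for mutually orthogonal projections $\Pi_k$, pinching $K^*K$ in $S^{3/2}$ gives
\begin{equation}\label{pinch}
\sum_k\|K\Pi_k\|_{S^3}^3\le\|K\|_{S^3}^3 .
\end{equation}

Third, by Macaev's theorem \cite[Chapter III]{GK}, passing from a matrix to its strictly triangular part is a bounded operation on $S^3$.

\subsection{Almost orthogonal paths}
Call a sequence in $H$ \emph{orthogonal} if its terms are pairwise orthogonal. Let $\|\theta\|_\cO$ be the infimum of $\sum_i\|\theta^i\|_{\ell^2}$ over all decompositions $\theta=\sum_i\theta^i$ into countably many orthogonal sequences. Define
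\[
\|x\|_\cX=\inf\{\|\theta\|_\cO+[y]_q:\ x=\theta+y\},\qquad\|a\|_\cP=\max\|a_n\|+\|\dot a\|_\cX .
\]
Note that $[x]_2\le\|x\|_\cX$, so $\|a\|_{V^2}\le\|a\|_\cP$.

\begin{lem}\label{prod}
{\rm(a)} For mutually orthogonal projections $\Pi_k$ and indices $n_1<n_2<\cdots$,
\[
\Big(\sum_k\|K_{a_{n_k}}\Pi_k\|^3\Big)^{1/3}\le C\|a\|_{V^2}.
\]
{\rm(b)} $[K_{a_n}x_n]_q\le C\|a\|_\cP\|x\|_\cX$.
\end{lem}

\begin{proof}
(a) We use a stopping-time decomposition, as in \cite{HHK}. Normalize $\|a\|_{V^2}=1$. For $m\geq 0$, let $a^m$ be the step sequence which is reset to the current value of $a$ whenever $a$ has moved more than $2^{-m}$ since the last reset. It has at most $4^m+1$ steps, and it stays within $2^{-m}$ of $a$.

Write $a=a^0+\sum_m(a^{m+1}-a^m)$. The $m$th term has $O(4^m)$ steps and size $O(2^{-m})$. By \eqref{S3} and \eqref{pinch}, applied on each step, it contributes $O(2^{-m}4^{m/3})$. This is summable.

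(b) The part of $x$ measured in $[\,\cdot\,]_q$ is handled by \eqref{young} with $r=2$. So we may assume that $x=\theta$ is orthogonal. Take a partition into sub-blocks $B_k$, with first elements $n_k$, and write
\[
\sum_{n\in B_k}K_{a_n}\theta_n=K_{a_{n_k}}\theta_{B_k}+\sum_{\substack{m,n\in B_k\\ m<n}}K_{\dot a_m}\theta_n .
\]
The vectors $\theta_{B_k}$ are orthogonal. By (a) and H\"older's inequality, the first term has $\ell^q_k$ norm at most $C\|a\|_{V^2}\|\theta\|_{\ell^2}$.

For the second term, decompose $\dot a=\sum_i\xi^i+z$ with each $\xi^i$ orthogonal. By \eqref{young}, $z$ contributes at most $C[z]_{q,B_k}\|\theta\|_{\ell^2(B_k)}$. For an orthogonal sequence $\xi$ and a unit vector $c$, alternation gives
\[
\Big\langle\sum_{m<n}K_{\xi_m}\theta_n,c\Big\rangle=\sum_{m<n}\ip{K_c\xi_m}{\theta_n}.
\]
The matrix of $K_c$ between the normalized families $(\xi_m)$ and $(\theta_n)$ has $S^3$ norm at most $\kappa$. By Macaev's theorem, the sum is at most $C\|\xi\|_{\ell^2(B_k)}\|\theta\|_{\ell^2(B_k)}$. Summing these bounds over $k$ by Cauchy-Schwarz proves (b).
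\end{proof}

\subsection{Frequency localization}
Let $Q_n=1_{(\Lambda^{-n},\infty)}(A)$ and $P_n=Q_{n+1}-Q_n$. Put
\[
\Theta_n(v)=\int_{I_n}Av,\qquad\theta_n(v)=\Theta_n(v)-Q_nF_n(v).
\]

\begin{lem}\label{freq}
We have $\theta_n(v)=\sum_{j\in\mathbb Z}P_{n+j}\theta_n(v)$, with
\[
\|P_{n+j}\theta_n(v)\|\le C\Lambda^{-|j|/2}e_n(v).
\]
Moreover, $\|\theta(v)\|_\cO\le C\|e(v)\|_{\ell^2}$ and
\[
\|\Theta(v)\|_\cX+\|\dot v\|_\cX\le C\big(\|e(v)\|_{\ell^2}+[F(v)]_q\big).
\]
\end{lem}

\begin{proof}
Since $F_n=\dot v_n+\Theta_n$, we have $\theta_n=(1-Q_n)\Theta_n-Q_n\dot v_n$. This is orthogonal to $\ker A$, which gives the expansion. For $j\ge0$,
\[
\|P_{n+j}\theta_n\|\le\Lambda^{-(n+j)/2}\int_{I_n}\|A^{1/2}v\|\le\Lambda^{-j/2}e_n .
\]
For $j<0$, we have $\|P_{n+j}\theta_n\|\le\Lambda^{(n+j+1)/2}\|A^{1/2}\dot v_n\|$. It then suffices to note that $\sup_{I_n}t\|A^{1/2}v\|^2\le Ce_n^2$. Indeed, both the mean and the total variation of this function on $I_n$ are at most $Ce_n^2$.

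For fixed $j$ the sequence $(P_{n+j}\theta_n)_n$ is orthogonal, so the $\cO$ bound follows. For a unit vector $c$, the path $(Q_nc)_n$ has $V^2$ norm at most $2$. Testing against $c$ and using \eqref{young} on each sub-block gives $[Q_nF_n]_q\le C[F]_q$. The last bound follows from $\Theta_n=\theta_n+Q_nF_n$ and $\dot v_n=F_n-\Theta_n$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
Let $\gamma\in(0,1]$ be small, depending on $\kappa,E,\eta$.

We shall twice use a greedy partition. Suppose that a nonnegative superadditive function of blocks is bounded by $C$. Then any block splits into at most $2C/h+1$ sub-blocks, each of which is a single index or has value at most $h$. To see this, repeatedly remove the longest admissible initial sub-block. Any two consecutive pieces together have value greater than $h$.

\emph{Step 1: the individual solutions.} Put $\epsilon_n^2=e_n(u)^2+e_n(\tilde u)^2+\rho|I_n|$. By \eqref{eq} and \eqref{apriori}, $\sum\epsilon_n^2\le C$. After a first partition, it suffices to treat a block $B$ with $\|\epsilon\|_{\ell^2(B)}\le\gamma$.

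The operators $L_n=(1+K_{u_n}Q_n)^{-1}$ exist and have norm at most $1+\kappa E$. Indeed, to solve $x+K_{u_n}Q_nx=y$, one first finds $Q_nx=(1+Q_nK_{u_n}Q_n)^{-1}Q_ny$, and $Q_nK_{u_n}Q_n$ is skew-adjoint. The resolvent identity gives
\[
\|L_n-L_m\|\le C\big(\|u_n-u_m\|+\|K_{u_m}(Q_n-Q_m)\|\big).
\]
So $\|L\|_{V^3}\le C(1+\|u\|_{V^2})$ by Lemma \ref{prod}(a). Since $\frac13+\frac1q>1$, \eqref{young} yields
\begin{equation}\label{L}
[L_nx_n]_q\le C(1+\|u\|_{V^2})[x]_q .
\end{equation}

By \eqref{eq} and \eqref{local}, $F_n(u)=-K_{u_n}\Theta_n(u)+r_n$ with $\|r_n\|\le C\epsilon_n^2$. Substituting $\Theta_n=\theta_n+Q_nF_n$ gives
\[
F_n(u)=L_n\big(-K_{u_n}\theta_n(u)+r_n\big).
\]
Let $X=[F(u)]_q$, computed on any initial sub-block of $B$. Lemma \ref{freq} gives $\|u\|_\cP\le C(1+X)$. Then \eqref{L} and Lemma \ref{prod}(b) give
\[
X\le C(1+X)^2\gamma .
\]
Adding one index to the sub-block increases $X$ by at most $\|F_n(u)\|\le2\gamma$. For small $\gamma$, induction on the length therefore shows that $X\le C\gamma$ on $B$. The same argument applies to $\tilde u$. By Lemma \ref{freq},
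\begin{equation}\label{small}
\|\dot u\|_\cX+\|\Theta(\tilde u)\|_\cX\le C\gamma\qquad\text{on }B .
\end{equation}

\emph{Step 2: the frozen coefficient.} Let $a=u_{\min B}$. For sub-blocks $B'\subset B$, set
\[
\varpi(B')=\sum_{j\in\mathbb Z}\Lambda^{-|j|/2}\|K_aP_{B'+j}\|_{S^3}^3 .
\]
By \eqref{pinch} and \eqref{S3}, $\varpi$ is superadditive and bounded by $C$. After a second partition, it suffices to prove that $B'$ is good when $\varpi(B')\le\gamma^3$. From now on all norms, as well as $W$ and $Y$, refer to $B'$.

For fixed $j$, the sequence $(P_{n+j}\theta_n(w))_n$ is orthogonal and lies in the range of $P_{B'+j}$. So \eqref{pinch}, Lemma \ref{freq} and H\"older's inequality give
\[
[K_a\theta_n(w)]_q\le CY\sum_j\Lambda^{-|j|/2}\|K_aP_{B'+j}\|_{S^3}\le C\gamma Y .
\]
By \eqref{small}, $\|u-a\|_\cP\le C\gamma$. Lemma \ref{prod}(b) then shows that $[K_{u_n}\theta_n(w)]_q\le C\gamma Y$ as well.

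\emph{Step 3: the difference.} Arguing as in Step 1, but starting from \eqref{diff}, we get
\[
F_n(w)=L_n\big(-K_{u_n}\theta_n(w)-K_{w_n}\Theta_n(\tilde u)+r_n\big),\qquad\|r_n\|\le C\epsilon_ne_n(w)+\epsilon_n^2W .
\]
Combining \eqref{L}, \eqref{small}, Step 2 and Lemmas \ref{prod} and \ref{freq},
\[
[F(w)]_q\le C\gamma\,(Y+\|w\|_\cP+W)\le C\gamma\,\big(W+Y+[F(w)]_q\big).
\]
For small $\gamma$, this gives $[F(w)]_q\le C\gamma(W+Y)$, and then $\|w\|_{V^2}\le C(W+Y)$. By \eqref{young}, every partial sum of $\ip{F_n(w)}{w_n}$ is at most $C\gamma(W^2+Y^2)$ in absolute value. So $B'$ is good once $C\gamma\le\eta$. The total number of pieces depends only on $\kappa,E,\eta$. \qed

\section{The Bochner and deformation Laplacians}\label{sec:BD}

Now $g$ is smooth. For vector fields we write $U\wedge W=\vol(U,W)$.

\begin{lem}\label{wedge}
If $U,W\in\cC$ have exact flux forms, then, with an absolute constant,
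\[
\|U\wedge W\|^2\le C\,\|U\|\,\|\nabla U\|\,\|W\|\,\|\nabla W\| .
\]
\end{lem}

\begin{proof}
Let $d\psi$ and $d\phi$ be the flux forms of $U$ and $W$. If $\nabla U=0$, then $|U|$ is constant. It vanishes somewhere, off the support or at a critical point of $\psi$, so $U=0$. The same holds for $W$. By homogeneity we may therefore assume that $\|\nabla U\|=\|\nabla W\|$.

Put $j=U\wedge W$, $r^2=|U|^2+|W|^2$ and $F=j^2/r^3$, with $F=0$ where $r=0$. Then $F$ is Lipschitz, and
\[
|\nabla F|\le C|j|r^{-2}(|\nabla U|+|\nabla W|),\qquad\text{so}\qquad|U||\nabla F|\le C|W|(|\nabla U|+|\nabla W|).
\]

For a regular value $s$, the level set $\Gamma_s=\{\psi=s\}$ lies in the support of $U$. It is therefore a finite union of closed curves. The divergence theorem on $\{\psi>s\}$ gives
\[
\int_{\Gamma_s}|U|^2\le\int_M\big|\Div(|U|\grad\psi)\big|\le C\|U\|\|\nabla U\| .
\]
On each curve of $\Gamma_s$, the restriction of $\phi$ has a critical point, and $j=0$ there. Hence $\sup_{\Gamma_s}F\le\int_{\Gamma_s}|\nabla F|$. Using Sard's theorem, and the coarea formula twice,
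\begin{align*}
\int_MF|U|^3=\int_{\mathbb R}\int_{\Gamma_s}F|U|^2\,ds&\le C\|U\|\|\nabla U\|\int_M|U||\nabla F|\\
&\le C\|U\|\|\nabla U\|\|W\|\|\nabla W\| .
\end{align*}
The same bound holds for $\int F|W|^3$ by symmetry. Since $j^2\le CF(|U|^3+|W|^3)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}{\rm(i)} in cases {\rm(B)} and {\rm(D)}]
Let $\fb(X,U,W)=\int\omega_X\,U\wedge W$ and $|U|_*^2=\fa(U,U)+\sigma\|U\|^2$. We claim that, for suitable $\sigma$,
\begin{equation}\label{b}
|\fb(X,U,W)|\le C|X|_*\big(\|U\|\,|U|_*\,\|W\|\,|W|_*\big)^{1/2}.
\end{equation}
In genus zero every flux form in $\cC$ is exact on $\Sigma$. Lemma \ref{wedge} then gives \eqref{b} with $C$ absolute, and with $\sigma=0$ in case (B) or $\sigma=\sup k_g^+$ in case (D).

In general, choose a finite-dimensional subspace of $\cC$ which maps isomorphically onto the image of $\cC$ in the cohomology of $\Sigma$. Each $U\in\cC$ is an exact field plus an element of this subspace, whose $C^1$ norm is $O(\|U\|)$. So \eqref{b} holds with $C$ and $\sigma$ depending on the surface.

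We now follow Lions and Prodi \cite{LP}. The Galerkin method, with a basis taken from $\cC$, produces a solution. The test fields have compact support, so the local Rellich theorem suffices to pass to the limit.

To justify energy identities, let $S$ be the self-adjoint operator on $H$ with $\|S\,\cdot\|=\|\cdot\|_V$. Split the last argument $W$ in \eqref{b} at the spectral value $\|U\|_V/\|U\|$ of $S$. This writes $\fb(X,U,\cdot)$ as an element of $V'$ of norm $O(\|X\|_V\|U\|)$, plus an element of $H$ of norm $O(\|X\|_V\|U\|_V)$. Thus on bounded time intervals every solution lies in
\[
\mathbb E=\{v\in L^2V:\ v'\in L^2V'+L^1H\}.
\]
Mollification in time shows that $\mathbb E\subset C_tH$, and that $(\|v\|^2)'=2\ip{v'}v$ for $v\in\mathbb E$.

In particular, $\|\tilde U\|\le E$ and $\int_0^t|\tilde U|_*^2\le E^2(1+\sigma t)$. For $W=U-\tilde U$, \eqref{b} and Young's inequality for products give
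\[
\tfrac12(\|W\|^2)'+\fa(W,W)=-\fb(W,\tilde U,W)\le|W|_*^2+CE^2|\tilde U|_*^2\|W\|^2 .
\]
Hence
\[
\|W(t)\|\le\exp\big(\sigma t+CE^4(1+\sigma t)\big)\|W(0)\| .
\]
This proves uniqueness and \eqref{lip}, with the dependence of constants claimed in genus zero.

For regularity, repeat the parameter trick with this $\mathbb E$ and with $\mathbb F=(L^2V'+L^1H)\times H$. The nonlinearity is a bounded quadratic map by the splitting above. The linearization is invertible by the same Gronwall estimate and the method of continuity. So $U:(0,\infty)\to H$ is analytic, and all its time derivatives lie in $L^2_{\rm loc}((0,\infty);V)$. Interior elliptic regularity for the vorticity equation, starting from $\omega U\in L^p_{\rm loc}$ for $p<2$, then gives smoothness.
\end{proof}

\section{Dependence on the metric}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{uniform}{\rm(ii)}]
\emph{Tori.} On $\mathbb R/2\pi\mathbb Z\times\mathbb R/\ell\mathbb Z$, the fields
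\[
U^c=c\,\partial_x+(\pi\ell)^{-1/2}e^{-t}\sin(x-ct)\,\partial_y
\]
solve \eqref{NS}. The distance between $U^0$ and $U^\pi$ is $\pi\sqrt{2\pi\ell}$ at $t=0$, and it is at least $2/e$ at $t=1$. Let $\ell\to0$.

\emph{Spheres.} On a nearly round sphere, the almost Killing fields behave like a spinning top with very little friction. Let $g_0$ be the round metric on $S^2\subset\mathbb R^3$, and let $g_\varepsilon=e^{2\varepsilon x_3^2}g_0$.

The eigenvalue $2$ of $-\Delta_{g_0}$ is simple in the reflection parity class of each $x_i$. It therefore continues smoothly to eigenpairs $(\lambda_i,\psi_i)$, $i=1,2,3$, which we normalize by $\|d\psi_i\|=1$. We have $\lambda_1=\lambda_2$, and
\[
\lambda_i=2-4\varepsilon\,\frac{\int x_3^2x_i^2}{\int x_i^2}+O(\varepsilon^2),\qquad\text{so}\qquad\lambda_1-\lambda_3=\tfrac85\varepsilon+O(\varepsilon^2).
\]
The fields $X_i$ with flux forms $d\psi_i$ are orthonormal. They are Killing at $\varepsilon=0$, so $\Def X_i=O(\varepsilon)$ in $C^1$. Also, $c=\int\psi_1\,d\psi_2\wedge d\psi_3$ has a nonzero limit as $\varepsilon\to0$.

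Take $U(0)=X_1+hX_3$ with $0\le h\le1$. Write $U=\sum\xi_iX_i+Y$ with $Y$ orthogonal to the $X_i$, and put $z=\xi_1+i\xi_2$. Test \eqref{weak} with $X_i$. Since $\fb(U,U,X_i)=-\int\Def X_i(U,U)$, the nonlinear terms containing $Y$ are $O(\varepsilon\|Y\|)$. The viscous term is $O(\varepsilon\|Y\|+\varepsilon^2)$. The remaining terms are computed from $\omega_{X_i}=\lambda_i\psi_i$, and we find
\begin{equation}\label{top}
z'=ic(\lambda_1-\lambda_3)\xi_3z+O(\varepsilon\|Y\|+\varepsilon^2),\qquad\xi_3'=O(\varepsilon\|Y\|+\varepsilon^2).
\end{equation}
In particular, $(|\xi|^2)'=O(\varepsilon\|Y\|+\varepsilon^2)$.

The next eigenvalue of the Laplacian tends to $6$, and the curvature tends to $1$. So for small $\varepsilon$,
\[
\fa(Y,Y)=\|\omega_Y\|^2-2\int k_g|Y|^2\ge3\|Y\|^2 .
\]
The energy identity gives $(\|U\|^2)'\le-3\|Y\|^2+C\varepsilon^2$. Subtracting $(|\xi|^2)'$, we get $(\|Y\|^2)'\le-\|Y\|^2+C\varepsilon^2$. Hence $\|Y\|\le C\varepsilon$ for all time.

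Write $c(\lambda_1-\lambda_3)=\alpha\varepsilon+O(\varepsilon^2)$, where $\alpha\ne0$. By \eqref{top}, $z(\tau/\varepsilon)\to e^{i\alpha h\tau}$ as $\varepsilon\to0$, for each fixed $\tau$. Compare $h=0$ with $h=1/k$, at $\tau=\pi k/|\alpha|$. The data are at distance $1/k$, while the two values of $z$ tend to $1$ and $-1$. Choose $\varepsilon=\varepsilon_k$ small enough that the solutions are at distance at least $1$.

Finally, multiplying the metric by a constant rescales time in \eqref{weak} and leaves flux forms and their norms unchanged. We may therefore arrange that this separation occurs at $t=1$.
\end{proof}

\appendix
\section{Trilinear estimate}\label{app}

\begin{proof}[Proof of Lemma \ref{tri}]
Consider first the form $(\phi,\psi)\mapsto\int f\,d\phi\wedge d\psi$ on $\dot H^1$ of the flat square torus. In the normalized Fourier basis its matrix is a constant multiple of
\[
m(\xi,\zeta)=\hat f(\xi-\zeta)\,\frac{\xi\wedge\zeta}{|\xi||\zeta|}.
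\]
With $G(k)=|k||\hat f(k)|$, we have $|m(\xi,\zeta)|\le G(\xi-\zeta)/\max(|\xi|,|\zeta|)$. By symmetry it suffices to treat the entries with $|\xi|\ge|\zeta|$.

Let $g_i$ be the $\ell^2$ norm of $G$ on $\{2^i\le|k|<2^{i+1}\}$. For $l\ge-1$, let $m_{j,l}$ consist of those entries for which
\[
2^j\le|\xi|<2^{j+1},\qquad2^{j-l}\le|\xi-\zeta|<2^{j-l+1}.
\]
Counting lattice points gives $\|m_{j,l}\|_{S^2}\lesssim g_{j-l}$, and Schur's test gives $\|m_{j,l}\|\lesssim2^{-l}g_{j-l}$. Hence $\|m_{j,l}\|_{S^3}\lesssim2^{-l/3}g_{j-l}$.

For fixed $l$, these matrices occupy disjoint sets of rows. Therefore
\[
\Big\|\sum_jm_{j,l}\Big\|_{S^3}^2=\Big\|\sum_jm_{j,l}^*m_{j,l}\Big\|_{S^{3/2}}\le\sum_j\|m_{j,l}\|_{S^3}^2\lesssim2^{-2l/3}\|\nabla f\|^2 .
\]
Summing in $l$ gives $\|m\|_{S^3}\lesssim\|\nabla f\|$.

On $\Sigma$, take a finite partition of unity $\chi_i$ subordinate to coordinate discs. On the $i$th disc, a form $a\in Z$ has a primitive of mean zero. Multiply this primitive by a cutoff equal to $1$ near the support of $\chi_i$, and transplant it to the torus. This defines a bounded linear map $\Phi_i:Z\to\dot H^1(\mathbb T^2)$, and
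\[
\int_\Sigma f\,a\wedge c=\sum_i\int_{\mathbb T^2}\chi_if\;d\Phi_ia\wedge d\Phi_ic .
\]
Since $S^3$ is an operator ideal, the lemma follows from the case of the torus.
\end{proof}

\end{document}
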